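\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lz}{\mathcal{L}_{0}(\mathcal{X})}
\newcommand{\El}{\mathcal{E}_{\lambda}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bW}{\boldsymbol{W}}

\begin{document}

\title{A Short Proof of the Stability of\\ Optimal Filter Higher-Order Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bfseries Abstract.}
The analysis of online parameter estimation in state-space models involves the derivatives of the optimal filter with respect to the parameter. Tadi\'c and Doucet proved that, under mixing and smoothness conditions, the higher-order derivatives exist, forget their initial values at an exponential rate and are geometrically ergodic. We give a short, self-contained proof of all three statements. The recursion for the derivatives is Bayes' formula over a ring of truncated polynomials, and one cancellation between two copies of the filter handles all orders at once. Neither induction on the order nor any earlier stability theorem is needed. The proof also gives smaller bounds and uses a weaker moment condition.

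\medskip
{\bfseries Keywords.}
Optimal Filter, Higher-Order Derivatives, Exponential Forgetting, Geometric Ergodicity, Truncated Polynomials.

\medskip
{\bfseries AMS Subject Classification.}
Primary 60G35; Secondary 62M20, 93E11.
\end{quote}

\section{Introduction}

In a state-space model, a Markov chain is seen only through noisy data. The optimal filter is the conditional law of the present state given the data received so far; see \cite{cmr}. When the model has an unknown parameter, recursive maximum likelihood algorithms update the filter together with its gradient, and their convergence analysis calls for derivatives of higher order as well \cite{td-rml}.

The stability theory of these derivatives is due to Tadi\'c and Doucet \cite{td}. Its central result is an exponential forgetting theorem, which is accompanied by theorems on existence and on geometric ergodicity. To prove forgetting, they write each derivative as the solution of a linear recursion driven by the derivatives of lower order. They control the homogeneous part by their earlier stability results for the filter and its first derivative \cite{td05}, and carry growth and Lipschitz estimates through an induction on the order.

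We prove the three theorems by a different route. Once the derivatives are assembled into a Taylor polynomial, their recursion becomes a product of linear operators followed by a single normalization. The difference between two solutions is then a normalized marginal of an antisymmetric measure on pairs of states. Such a measure is annihilated by every kernel that is symmetric in the starting pair. The mixing condition allows us to subtract a kernel of this kind at each step, and this produces the exponential decay.

Section \ref{main} sets up the problem, states the theorems and relates the proof to earlier work. Forgetting is proved in Section \ref{forget}, ergodicity in Section \ref{ergod}, and existence in Section \ref{exist}.

\section{Main Results}\label{main}

\subsection{State-Space Models and Optimal Filter}

The setting is that of \cite{td}. Let $\X$, $\Y$ be Borel subsets of Euclidean spaces. All functions on these spaces are taken to be measurable. The states and observations form a Markov chain $\{(X_n,Y_n)\}_{n\ge0}$ on $\X\times\Y$ with transition kernel $P(x,dx')Q(x',dy')$.

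The filter is computed from a parametric model, which may differ from this chain. Let $\Theta\subset\mathbb{R}^d$ be open and let $p\ge1$ be an integer. Let $p_\theta(x'|x)$ and $q_\theta(y|x)$ be transition and observation densities with respect to $\sigma$-finite measures $\mu$ on $\X$ and $\nu$ on $\Y$. Both are assumed $p$-times differentiable in $\theta\in\Theta$. Put
\[
 r_\theta(y,x'|x)=q_\theta(y|x')\,p_\theta(x'|x).
\]
For a probability measure $\lambda$ on $\X$, a sequence $\by=\{y_k\}_{k\ge1}$ in $\Y$ and $n>m\ge0$, set
\begin{equation}\label{v}
 v^{m:n}_{\theta,\by}(x_n|\lambda)
 =\int\prod_{k=m+1}^{n}r_\theta(y_k,x_k|x_{k-1})\,
 \lambda(dx_m)\mu(dx_{m+1})\cdots\mu(dx_{n-1}).
\end{equation}
The filtering density and distribution are
\begin{equation}\label{filter}
 p^{m:n}_{\theta,\by}(x|\lambda)
 =\frac{v^{m:n}_{\theta,\by}(x|\lambda)}{\int v^{m:n}_{\theta,\by}(x'|\lambda)\mu(dx')},
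 \qquad
 P^{m:n}_{\theta,\by}(B|\lambda)=\int_B p^{m:n}_{\theta,\by}(x|\lambda)\mu(dx).
\end{equation}

\subsection{Optimal Filter Higher-Order Derivatives}

The letters $\alpha,\beta$ always denote multi-indices in $\mathbb{N}_0^d$ of order at most $p$. The symbols $|\alpha|$, $\alpha!$, $\binom{\alpha}{\beta}$, $\partial_\theta^\alpha$ and $\beta\le\alpha$ have their usual meaning. For a finite signed measure $\xi$, we write $|\xi|$ for its total variation measure and $\|\xi\|$ for the mass of $|\xi|$. For a family $\Lambda=\{\lambda_\alpha\}$ of finite signed measures on $\X$, put $\|\Lambda\|=\max_\alpha\|\lambda_\alpha\|$. The set $\Lz$ consists of the families in which $\lambda_0$ is a probability measure, so $\|\Lambda\|\ge1$ on $\Lz$. The family with component $0$ equal to $\lambda$ and all other components zero is denoted by $\El$.

For $\Lambda\in\Lz$, define
\begin{align}
 s^\alpha_{\theta,y}(x|\Lambda)
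 &=\sum_{\beta\le\alpha}\binom{\alpha}{\beta}
 \frac{\int\partial_\theta^{\alpha-\beta}r_\theta(y,x|x')\lambda_\beta(dx')}
 {\iint r_\theta(y,x''|x')\mu(dx'')\lambda_0(dx')},\label{s}\\
 f^\alpha_{\theta,y}(x|\Lambda)
 &=s^\alpha_{\theta,y}(x|\Lambda)
 -\sum_{\beta\le\alpha,\ \beta\ne\alpha}\binom{\alpha}{\beta}
 f^\beta_{\theta,y}(x|\Lambda)\int s^{\alpha-\beta}_{\theta,y}(x'|\Lambda)\mu(dx'),\label{f}
\end{align}
the second formula being a recursion in $|\alpha|$. Let $F_{\theta,y}(\Lambda)\in\Lz$ have components $f^\alpha_{\theta,y}(x|\Lambda)\mu(dx)$. Starting from $F^{m:m}_{\theta,\by}(\Lambda)=\Lambda$, put for $n>m$
\[
 F^{m:n}_{\theta,\by}(\Lambda)=F_{\theta,y_n}\big(F^{m:n-1}_{\theta,\by}(\Lambda)\big),
 \qquad
 f^{\alpha,m:n}_{\theta,\by}(x|\Lambda)=f^\alpha_{\theta,y_n}\big(x\big|F^{m:n-1}_{\theta,\by}(\Lambda)\big).
\]
Component $\alpha$ of $F^{m:n}_{\theta,\by}(\Lambda)$ is written $F^{\alpha,m:n}_{\theta,\by}(\Lambda)$, and its value on a set $B$ is $F^{\alpha,m:n}_{\theta,\by}(B|\Lambda)$.

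\subsection{Existence and Stability Results}

In the assumptions below, each inequality is required for all values of its free variables.

\begin{assumption}\label{a1}
For some $\varepsilon\in(0,1)$ and some finite non-zero measures $\mu_\theta(\cdot|y)$ on $\X$,
\[
 \varepsilon\mu_\theta(B|y)\le\int_B r_\theta(y,x'|x)\mu(dx')\le\varepsilon^{-1}\mu_\theta(B|y).
\]
\end{assumption}

\begin{assumption}\label{a2}
For some $\psi:\Y\to[1,\infty)$,
\[
 |\partial_\theta^\alpha r_\theta(y,x'|x)|\le\psi(y)^{|\alpha|}\,r_\theta(y,x'|x).
\]
\end{assumption}

\begin{assumption}\label{a3}
For some $\chi:\Y\times\X\to[0,\infty)$,
\[
 r_\theta(y,x'|x)\le\chi(y,x'),\qquad\int\chi(y,x')\mu(dx')<\infty.
\]
\end{assumption}

These are the mixing, score and domination conditions of \cite{td}. Under the first two, (\ref{s}) and (\ref{f}) make sense for $\mu$-almost every $x$ and define $\mu$-integrable functions. With the third, they make sense for every $x$. We put
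\[
 \tau=1-\varepsilon^2,\qquad
 \Psi^{m:m}_{\by}=1,\qquad
 \Psi^{m:n}_{\by}=\sum_{k=m+1}^n\psi(y_k)\quad(n>m).
\]

\begin{theorem}[Higher-Order Differentiability]\label{t1}
Under Assumptions \ref{a1}--\ref{a3}, both functions in (\ref{filter}) are $p$-times differentiable in $\theta$, and
\[
 \partial_\theta^\alpha p^{m:n}_{\theta,\by}(x|\lambda)=f^{\alpha,m:n}_{\theta,\by}(x|\El),
 \qquad
 \partial_\theta^\alpha P^{m:n}_{\theta,\by}(B|\lambda)=F^{\alpha,m:n}_{\theta,\by}(B|\El)
\]
for all $\theta$, $\by$, $x$, $\alpha$, Borel sets $B$, probability measures $\lambda$ and $n>m\ge0$.
\end{theorem}

\begin{theorem}[Forgetting]\label{t2}
Under Assumptions \ref{a1} and \ref{a2}, there is a constant $K\ge1$, determined by $p$ and $\varepsilon$, such that
\begin{align*}
 \|F^{m:n}_{\theta,\by}(\Lambda)\|
 &\le K\max\{\|\Lambda\|,\Psi^{m:n}_{\by}\}^p,\\
 \|F^{m:n}_{\theta,\by}(\Lambda)-F^{m:n}_{\theta,\by}(\Lambda')\|
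 &\le K\tau^{n-m}\|\Lambda-\Lambda'\|\max\{\|\Lambda\|,\|\Lambda'\|,\Psi^{m:n}_{\by}\}^p
\end{align*}
for all $\theta$, $\by$, $\Lambda,\Lambda'\in\Lz$ and $n\ge m\ge0$.
\end{theorem}

Ergodicity concerns two Markov kernels $\Pi_\theta$, $\tilde\Pi_\theta$ on $\mathcal{Z}=\X\times\Y\times\Lz$. From $z=(x,y,\Lambda)$, draw $(x',y')$ according to $P(x,dx')Q(x',dy')$. The kernel $\Pi_\theta$ then moves to $(x',y',F_{\theta,y'}(\Lambda))$, and $\tilde\Pi_\theta$ moves to $(x',y',F_{\theta,y}(\Lambda))$. Let $\Phi_\theta:\mathcal{Z}\to\mathbb{R}$ be measurable test functions.

\begin{assumption}\label{a4}
For some probability measure $\pi$, some $\delta\in(0,1)$ and some $K_0\ge1$,
\[
 |P^n(x,B)-\pi(B)|\le K_0\delta^n\qquad(n\ge0).
\]
\end{assumption}

\begin{assumption}\label{a5}
For some $\varphi:\X\times\Y\to[1,\infty)$ and some $q\ge0$,
\begin{align*}
 |\Phi_\theta(x,y,\Lambda)|&\le\varphi(x,y)\|\Lambda\|^q,\\
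 |\Phi_\theta(x,y,\Lambda)-\Phi_\theta(x,y,\Lambda')|
 &\le\varphi(x,y)\|\Lambda-\Lambda'\|(\|\Lambda\|+\|\Lambda'\|)^q.
\end{align*}
\end{assumption}

\begin{assumption}\label{a6}
With $s=p(q+1)$ and some $L_0\ge1$,
\[
 \int\varphi(x,y)\psi(y)^s\,Q(x,dy)\le L_0.
\]
\end{assumption}

\begin{theorem}[Ergodicity]\label{t3}
Under Assumptions \ref{a1}, \ref{a2} and \ref{a4}--\ref{a6}, there are real numbers $\phi_\theta$, $\tilde\phi_\theta$ such that
\[
 |\Pi_\theta^n\Phi_\theta(z)-\phi_\theta|\le L\rho^n\|\Lambda\|^s,
 \qquad
 |\tilde\Pi_\theta^n\Phi_\theta(z)-\tilde\phi_\theta|\le L\rho^n\psi(y)^s\|\Lambda\|^s
\]
for all $\theta$, $z=(x,y,\Lambda)\in\mathcal{Z}$ and $n\ge1$. Here $\rho=\max\{\tau,\delta\}^{1/3}$, and $L\ge1$ is determined by $\varepsilon,\delta,p,q,K_0,L_0$.
\end{theorem}

Theorems \ref{t1}--\ref{t3} contain the three theorems with the same numbers in \cite{td}. The forgetting bounds there have the larger quantities $\|\Lambda\|\Psi^{m:n}_{\by}$ and $(\|\Lambda\|+\|\Lambda'\|)\Psi^{m:n}_{\by}$ in place of the two maxima,\footnote{For $n=m$, the empty sum in \cite[Theorem 2.2]{td} has to be read as $1$, the value given to $\Psi^{m:m}_{\by}$ in Section 5 of that paper.} and are proved with the rate $(1-\varepsilon^2)^{1/2}$. The ergodic theorem there has the larger power $\psi^{p(p+q+1)}$ in place of $\psi^s$, in both the hypothesis and the conclusion. We do not revisit the applications in Sections 3 and 4 of \cite{td}. For first-order derivatives, the earlier results are \cite{dm,lm,td05}.

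The tools used below have known sources. Computing with truncated Taylor polynomials is standard in algorithmic differentiation \cite{gw} and has been applied to forward algorithms \cite{asm}. The derivatives of the unnormalized filter are treated as one iterated system in \cite{fkp}. For the undifferentiated filter, exterior products appear in \cite{az} and two copies of the signal in \cite{kv,dfmp}. The closest precursor of our cancellation is \cite{dfmp}, where a common component is removed from the kernel of the pair. Weighting by backward likelihoods is also classical \cite{dg,cmr}, as is the idea of restarting a contracting random recursion, used in Section \ref{ergod} (see \cite{df,td}). Finally, our majorants are an algebraic substitute for complex continuation, which was applied to analytically parameterized filters in \cite{hm,td-an}; see \cite{rugh} for complex perturbations of positive operators in general. What we add is that the two-copy cancellation can be carried out for truncated polynomials, where it proves Theorem \ref{t2} directly.

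\section{Proof of Theorem \ref{t2}}\label{forget}

Let $\mathbb{A}$ be the commutative ring of real polynomials in $t=(t_1,\dots,t_d)$ in which monomials of degree greater than $p$ are set to zero. We identify a family $M=\{M_\alpha\}$ of numbers, functions, signed measures or signed kernels with the $\mathbb{A}$-valued object $\sum_\alpha M_\alpha t^\alpha/\alpha!$. Products then obey the Leibniz formula
\begin{equation}\label{leibniz}
 (MM')_\alpha=\sum_{\beta\le\alpha}\binom{\alpha}{\beta}M_\beta M'_{\alpha-\beta}.
\end{equation}
This applies to multiplication by a scalar, to the action $(\xi T)(B)=\int\xi(dx)T(x,B)$ of a kernel on a measure, and to tensor products. For kernels, the tensor product is $(T\otimes T')(x,x';\cdot)=T(x,\cdot)\otimes T'(x',\cdot)$. The total mass of a measure $M$ is denoted by $\langle M\rangle$.

Given $w\in[0,\infty)^d$, the \emph{majorant} of $M$ is the non-negative number, measure or kernel
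\[
 [M]=\sum_\alpha|M_\alpha|\,\frac{w^\alpha}{\alpha!}\qquad(0^0=1).
\]
For a measure, put $\|M\|_w=\langle[M]\rangle$. Majorants are subadditive, and (\ref{leibniz}) gives
\[
 [MM']\le[M][M'],\qquad[M\otimes M']\le[M]\otimes[M'].
\]
If $a\in\mathbb{A}$ and $a_0>0$, then $(1-a/a_0)^{p+1}=0$, so $a$ has the inverse $a_0^{-1}\sum_{j=0}^p(1-a/a_0)^j$. Since $[1-a/a_0]=[a]/a_0-1$, the binomial theorem yields
\begin{equation}\label{inverse}
 [a^{-1}]\le\frac1{a_0}\sum_{j=0}^p\Big(\frac{[a]}{a_0}-1\Big)^j\le\frac{[a]^p}{a_0^{p+1}}.
\end{equation}

Fix $\theta$, $\by$ and $m$, and omit the subscripts $\theta,\by$. For a function $g$ of the parameter, let $Jg=\{\partial_\theta^\alpha g\}\in\mathbb{A}$ be its Taylor polynomial at $\theta$. Define
\begin{align*}
 T_k(x,dx')&=r_\theta(y_k,x'|x)\mu(dx'),\\
 R_k(x,dx')&=Jr_\theta(y_k,x'|x)\mu(dx'),
\end{align*}
so that $T_k$ is component $0$ of $R_k$. For $\Lambda,\Lambda'\in\Lz$ and $k\ge m$, put
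\[
 \Gamma_k=\Lambda R_{m+1}\cdots R_k,\qquad\Gamma'_k=\Lambda'R_{m+1}\cdots R_k.
\]
By Assumption \ref{a1}, $\langle\Gamma_k\rangle$ has a positive component $0$ and is therefore invertible.

\begin{lemma}\label{bayes}
Under Assumptions \ref{a1} and \ref{a2}, for $n>m$,
\begin{equation}\label{closed}
 f^{m:n}(x|\Lambda)=\frac{\int\Gamma_{n-1}(dx')\,Jr_\theta(y_n,x|x')}{\langle\Gamma_n\rangle},
 \qquad
 F^{m:n}(\Lambda)=\frac{\Gamma_n}{\langle\Gamma_n\rangle}.
\end{equation}
Here $f^{m:n}=\{f^{\alpha,m:n}\}$. The first identity holds for $\mu$-almost every $x$, and for every $x$ under Assumption \ref{a3}.
\end{lemma}

\begin{proof}
Let $S(x)$ be the family (\ref{s}) evaluated at $y_n$ and $F^{m:n-1}(\Lambda)$. By (\ref{leibniz}), it equals $\int F^{m:n-1}(dx'|\Lambda)\,Jr_\theta(y_n,x|x')$ divided by a positive constant, and $\int S\,d\mu$ has component $0$ equal to $1$. Moving the sum in (\ref{f}) to the left-hand side thus gives
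\[
 f^{m:n}(x|\Lambda)\int S\,d\mu=S(x).
\]
Suppose that $F^{m:n-1}(\Lambda)=c\,\Gamma_{n-1}$ for an invertible $c\in\mathbb{A}$, as is the case when $n=m+1$. Both $c$ and the positive constant cancel in $S(x)/\int S\,d\mu$. This gives (\ref{closed}), and the same supposition at the next time step.
\end{proof}

\begin{proposition}\label{key}
Under Assumptions \ref{a1} and \ref{a2}, there is $K\ge2$, determined by $p$ and $\varepsilon$, with the following property. Let $n\ge m$, $H\ge\Psi^{m:n}$, and let $\Lambda,\Lambda'\in\Lz$ satisfy $\|\lambda_\beta\|,\|\lambda'_\beta\|\le H^{|\beta|}$ for all $\beta$. Then, for all $\alpha$,
\begin{align*}
 \|F^{\alpha,m:n}(\Lambda)\|&\le KH^{|\alpha|},\\
 \|F^{\alpha,m:n}(\Lambda)-F^{\alpha,m:n}(\Lambda')\|
 &\le K\tau^{n-m}\min\{1,\|\Lambda-\Lambda'\|\}H^{|\alpha|}.
\end{align*}
\end{proposition}

\begin{proof}
The case $n=m$ is immediate, so let $n>m$. Fix $\alpha$ and take $w=\alpha/(pH)$. Since $\alpha_i^{\alpha_i}\ge\alpha_i!$, every $\mathbb{A}$-valued measure $M$ satisfies
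\begin{equation}\label{coefficient}
 \|M_\alpha\|\le(pH)^{|\alpha|}\|M\|_w.
\end{equation}
Since $\sum_iw_i\le1/H$, we have $\sum_\beta c^{|\beta|}w^\beta/\beta!\le e^{c/H}$ for $c\ge0$. Put $b_k=\psi(y_k)/H$, so that $\sum_{k=m+1}^nb_k\le1$. Assumption \ref{a2} and the conditions on $H$ give
\begin{equation}\label{input}
 [R_k]\le e^{b_k}T_k,\qquad
 \|\Lambda\|_w,\|\Lambda'\|_w\le e,\qquad
 \|\Lambda-\Lambda'\|_w\le e\|\Lambda-\Lambda'\|.
\end{equation}
Assumption \ref{a1} gives
\begin{equation}\label{mix}
 T_k(x,\cdot)\ge\varepsilon^2\,T_k(x',\cdot)\qquad(x,x'\in\X).
\end{equation}
Define bounded positive functions by $h_n=1$ and $h_{k-1}(x)=\int T_k(x,dx')h_k(x')$ for $m<k\le n$. With $G=\sup h_m$, (\ref{mix}) implies $\varepsilon^2G\le h_m\le G$.

\smallskip
\emph{Step 1: the normalization.}
By (\ref{input}), $\|\Gamma_n\|_w\le e\int h_m\,d[\Lambda]\le e^2G$. Hence $a=\langle\Gamma_n\rangle$ satisfies $[a]\le e^2G$ and $a_0=\int h_m\,d\lambda_0\ge\varepsilon^2G$. With $C_1=e^{2p}\varepsilon^{-2p-2}$, (\ref{inverse}) and (\ref{closed}) give
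\begin{equation}\label{norm}
 [\langle\Gamma_n\rangle^{-1}]\le C_1/G,\qquad\|F^{m:n}(\Lambda)\|_w\le e^2C_1.
\end{equation}
The same bounds hold for $\Lambda'$.

\smallskip
\emph{Step 2: the cancellation.}
On $\X\times\X$, consider the $\mathbb{A}$-valued measure and the real kernel
\begin{align*}
 \Sigma_k&=\Gamma_k\otimes\Gamma'_k-\Gamma'_k\otimes\Gamma_k,\\
 U_k(x,x';\cdot)&=\frac{\varepsilon^2}{2}
 \big(T_k(x,\cdot)\otimes T_k(x,\cdot)+T_k(x',\cdot)\otimes T_k(x',\cdot)\big).
\end{align*}
Exchanging $x$ and $x'$ leaves $U_k$ unchanged and, because $\mathbb{A}$ is commutative, changes the sign of $\Sigma_{k-1}$. Therefore $\Sigma_{k-1}U_k=0$, and
\[
 \Sigma_k=\Sigma_{k-1}(R_k\otimes R_k)=\Sigma_{k-1}(R_k\otimes R_k-U_k).
\]
By (\ref{mix}), $0\le U_k\le T_k\otimes T_k$. Subtracting $U_k$ thus alters only component $0$ of $R_k\otimes R_k$ and keeps that component non-negative. It follows that
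\[
 [R_k\otimes R_k-U_k]=[R_k\otimes R_k]-U_k\le e^{2b_k}\,T_k\otimes T_k-U_k.
\]
Applied to the function $h_k\otimes h_k$, the kernel on the right gives
\[
 e^{2b_k}h_{k-1}(x)h_{k-1}(x')-\frac{\varepsilon^2}{2}\big(h_{k-1}(x)^2+h_{k-1}(x')^2\big),
\]
which is at most $(e^{2b_k}-\varepsilon^2)h_{k-1}(x)h_{k-1}(x')$. So the numbers $\sigma_k=\int h_k\otimes h_k\,d[\Sigma_k]$ satisfy
\[
 \sigma_k\le(e^{2b_k}-\varepsilon^2)\,\sigma_{k-1}\le\tau e^{2b_k/\tau}\sigma_{k-1},
\]
where the last inequality follows by comparing power series in $b_k$. Iterating from $k=n$ down to $k=m+1$, we obtain
\begin{equation}\label{decay}
 \|\Sigma_n\|_w=\sigma_n\le e^{2/\tau}\tau^{n-m}G^2\|\Sigma_m\|_w.
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
We have
\[
 \Sigma_m=\Lambda\otimes\Lambda'-\Lambda'\otimes\Lambda
 =(\Lambda-\Lambda')\otimes\Lambda'-\Lambda'\otimes(\Lambda-\Lambda'),
\]
so $\|\Sigma_m\|_w\le2e^2\min\{1,\|\Lambda-\Lambda'\|\}$ by (\ref{input}). By (\ref{closed}),
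\[
 F^{m:n}(\Lambda)-F^{m:n}(\Lambda')
 =\frac{\Sigma_n(\,\cdot\times\X)}{\langle\Gamma_n\rangle\langle\Gamma'_n\rangle}.
\]
Taking a marginal does not increase $\|\cdot\|_w$. Hence (\ref{norm}) and (\ref{decay}) yield
\[
 \|F^{m:n}(\Lambda)-F^{m:n}(\Lambda')\|_w
 \le2e^{2+2/\tau}C_1^2\,\tau^{n-m}\min\{1,\|\Lambda-\Lambda'\|\}.
\]
Applying (\ref{coefficient}) to this bound and to (\ref{norm}) proves the proposition with $K=2p^pe^{2+2/\tau}C_1^2$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t2}]
Use Proposition \ref{key} with $H=\max\{\|\Lambda\|,\|\Lambda'\|,\Psi^{m:n}\}$, taking $\Lambda'=\Lambda$ for the first inequality.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{ergod}

We fix $\theta$, omit it from the notation, and treat the two kernels together. For $z=(x,y,\Lambda)$, let $E$ be expectation for the chain started at $(X_0,Y_0)=(x,y)$. Define $\bW=\{W_i\}_{i\ge1}$ and $V$ by
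\begin{align*}
 W_i&=Y_i, & V(z)&=\|\Lambda\|^s &&\text{for }\Pi,\\
 W_i&=Y_{i-1}, & V(z)&=\psi(y)^s\|\Lambda\|^s &&\text{for }\tilde\Pi.
\end{align*}
In either case, the quantity to be studied is
\[
 u_n(z)=E\,\Phi\big(X_n,Y_n,F^{0:n}_{\bW}(\Lambda)\big).
\]
The letter $C$ stands for constants determined by $\varepsilon,\delta,p,q,K_0,L_0$, whose value may change from line to line.

\begin{lemma}\label{restart}
Under the assumptions of Theorem \ref{t3}, there are numbers $c_0,c_1,\dots$, independent of $z$ and $n$, such that
\[
 |u_n(z)-c_k|\le Cn^sV(z)(\tau^k+\delta^{n-k})\qquad(0\le k<n).
\]
\end{lemma}

\begin{proof}
Recall that $\varphi,\psi\ge1$. Successive conditioning and Assumption \ref{a6} give
\begin{equation}\label{moment}
 E\big(\varphi(X_n,Y_n)\psi(Y_i)^s\big)\le
 \begin{cases}L_0^2,&1\le i\le n,\\ L_0\psi(y)^s,&i=0.\end{cases}
\end{equation}
Put $H=\|\Lambda\|\Psi^{0:n}_{\bW}$. By convexity, $(\Psi^{0:n}_{\bW})^s\le n^{s-1}\sum_{i=1}^n\psi(W_i)^s$, and hence $E(\varphi(X_n,Y_n)H^s)\le L_0^2n^sV(z)$.

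Fix a probability measure $\lambda$ once and for all, and restart the recursion from $\El$ at time $n-k$. By Proposition \ref{key}, component $\beta$ of $F^{0:n-k}_{\bW}(\Lambda)$ has norm at most $(KH)^{|\beta|}$; for $\beta=0$ this holds because that component is a probability measure. We may therefore apply the proposition from time $n-k$ to time $n$, with $KH$ in place of $H$. This gives
\[
 \|F^{0:n}_{\bW}(\Lambda)-F^{n-k:n}_{\bW}(\El)\|\le K^{p+1}\tau^kH^p.
\]
Each of the two families on the left has norm at most $KH^p$. Since $p+pq=s$, Assumption \ref{a5} yields
\begin{equation}\label{first}
 \big|u_n(z)-E\,\Phi\big(X_n,Y_n,F^{n-k:n}_{\bW}(\El)\big)\big|\le C\tau^kn^sV(z).
\end{equation}

Now let
\[
 g_k(x)=E\,\Phi\big(X_{k+1},Y_{k+1},F^{1:k+1}_{\bW}(\El)\big).
\]
The integrand does not involve $Y_0$, so $g_k$ is indeed a function of $x$ alone. The integrand is bounded in absolute value by $K^q\varphi(X_{k+1},Y_{k+1})(\Psi^{1:k+1}_{\bW})^s$, so convexity and the first case of (\ref{moment}) give $|g_k|\le C(k+1)^s$. By the Markov property at time $n-k-1$, the expectation in (\ref{first}) equals $P^{n-k-1}g_k(x)$. By Assumption \ref{a4}, it differs from $c_k=\int g_k\,d\pi$ by at most $2K_0\delta^{n-k-1}\sup|g_k|\le Cn^s\delta^{n-k}$. As $V\ge1$, the lemma follows.
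\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t3}]
Let $\gamma=\max\{\tau,\delta\}$. By Assumption \ref{a6}, some $y_*\in\Y$ satisfies $\psi(y_*)^s\le L_0$, so some $z_*\in\mathcal{Z}$ satisfies $V(z_*)\le L_0$. Comparing both $c_k$ and $c_{k+1}$ with $u_{2k+2}(z_*)$ by Lemma \ref{restart}, we get
\[
 |c_{k+1}-c_k|\le C(k+1)^s\gamma^k.
\]
Thus $c_k$ has a limit $c$, and $|c_k-c|\le C(k+1)^s\gamma^k$. Lemma \ref{restart} with $k=\lfloor n/2\rfloor$ now gives
\[
 |u_n(z)-c|\le Cn^s\gamma^{n/2}V(z)\le L\gamma^{n/3}V(z)\qquad(n\ge1).
\]
We take $\phi_\theta=c$ in the case of $\Pi$, and $\tilde\phi_\theta=c$ in the case of $\tilde\Pi$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{exist}

We return to the notation of Section \ref{forget}, with $\Lambda=\El$. By the Leibniz rule, $J(gh)=Jg\,Jh$, and therefore $J(g/h)=Jg/Jh$ when $h>0$.

\begin{proof}[\rm\bf Proof of Theorem \ref{t1}]
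The Leibniz rule and Assumptions \ref{a2}, \ref{a3} give
\[
 \Big|\partial_\theta^\alpha\prod_{k=m+1}^nr_\theta(y_k,x_k|x_{k-1})\Big|
 \le(\Psi^{m:n})^{|\alpha|}\prod_{k=m+1}^n\chi(y_k,x_k).
\]
The right-hand side does not depend on $\theta$. It is integrable with respect to the measure in (\ref{v}) for each $x_n$, and remains integrable when $\mu(dx_n)$ is included. By the mean value theorem and dominated convergence, $v^{m:n}(x|\lambda)$ and $\int_Bv^{m:n}(x|\lambda)\mu(dx)$ are $p$-times differentiable, and their derivatives may be taken under the integral sign. Since $J$ is multiplicative, this says that
\begin{align*}
 Jv^{m:n}(x|\lambda)&=\int\Gamma_{n-1}(dx')\,Jr_\theta(y_n,x|x'),\\
 J\int_Bv^{m:n}(x|\lambda)\mu(dx)&=\Gamma_n(B).
\end{align*}
The denominator in (\ref{filter}) is positive by Assumption \ref{a1}, and its Taylor polynomial is $\langle\Gamma_n\rangle$. Hence both functions in (\ref{filter}) are $p$-times differentiable. Dividing by $\langle\Gamma_n\rangle$ and using Lemma \ref{bayes}, we find
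\[
 Jp^{m:n}(x|\lambda)=f^{m:n}(x|\El),\qquad JP^{m:n}(B|\lambda)=F^{m:n}(B|\El).
\]
The components of these two identities are the required formulas.
\end{proof}

\end{document}
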